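\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\PH{\mathrm{PH}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\bfrak{\mathfrak{b}}
\newcommand\dfrak{\mathfrak{d}}
\newcommand\Abf{\mathbf{A}}
\newcommand\sbf{\mathbf{s}}
\newcommand\tbf{\mathbf{t}}
\newcommand\xbf{\mathbf{x}}
\newcommand\ybf{\mathbf{y}}
\newcommand\trleq{\trianglelefteq}

\begin{document}

\title{The Partition Hypothesis and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

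\keywords{bounding number, derived limit, $n$-cofinal, Partition Hypothesis, singular cardinal, square principle, strong homology, Tukey reduction}

\begin{abstract}
The partition hypotheses $\PH_n$ of Bannister, Bergfalk, Moore, and Todorcevic together imply that strong homology is additive on the locally compact separable metric spaces. This consequence is compatible with $2^{\aleph_0}=\aleph_{\omega+1}$, and those authors asked how small the continuum can be under the hypotheses themselves. We prove in ZFC that if $\PH_n$ holds for every $n$, then the continuum, and even the bounding number, is greater than $\aleph_{\omega_\omega}$. The proof shows that partition hypotheses on a cardinal descend to smaller cardinals, across both successor and singular steps. The successor step also raises the lower bound on the consistency strength of $\PH_2(\omega_3)$ from a weakly compact cardinal to a proper class of strong cardinals.
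\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Goblot and Mitchell \cite{Gob,Mitch} that the degrees in which the derived limits of an inverse system can be nonzero depend on where the cofinality of its index set lies among the cardinals $\aleph_n$. Marde\v{s}i\'c and Prasolov \cite{MP} brought the continuum into this subject. They showed that the additivity of strong homology requires the vanishing of the higher derived limits of a system $\Abf$ indexed by the functions from $\omega$ to $\omega$. Some thirty years later this vanishing, and then the additivity of strong homology on the locally compact separable metric spaces, were shown to hold after adding weakly compact many Hechler reals \cite{SVHDL,BBM}.

Bannister, Bergfalk, Moore, and Todorcevic \cite{BBMT} traced both results to a sequence of Ramsey-theoretic statements about the order of eventual dominance, the \emph{partition hypotheses} $\PH_n$. They proved that these hold in the Hechler model and that they imply the additivity theorems in ZFC. They also formulated the hypotheses for other directed sets, showed that $\PH_n(\omega_n)$ is false, and concluded that the conjunction of all the $\PH_n$ requires $2^{\aleph_0}\geq\aleph_{\omega+1}$. They asked for the least value of the continuum compatible with this conjunction \cite[Question 9.6]{BBMT}.

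Related results suggested the answer $\aleph_{\omega+1}$. The vanishing of all the higher limits of $\Abf$ is consistent with $2^{\aleph_0}=\aleph_{\omega+1}$ by work of Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson \cite{BHL}, and Bannister \cite{Ban} obtained the additivity theorems in the same model. Casarosa and Lambie-Hanson \cite{CL} showed this value to be optimal when arbitrary coefficient groups are allowed. Lambie-Hanson and Zucker \cite{LHZ} found a related family of partition principles whose $d$-dimensional member requires exactly $2^{\aleph_0}\geq\aleph_d$. Finally, Eskew and Hayut \cite{EH} used a huge cardinal to produce a model in which $\PH_n(\omega_m)$ holds whenever $n<m<\omega$, so that below $\aleph_\omega$ the restriction found in \cite{BBMT} is the only one.

We show that the partition hypotheses in fact require a far larger continuum. Below, $\bfrak$ and $\dfrak$ are the bounding and dominating numbers.

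\begin{mainthm}
For every regular cardinal $\lambda<\aleph_{\omega_\omega}$ there is an $n$ such that $\PH_n(\lambda)$ is false. Consequently, if $\PH_n$ holds for all $n\in\omega$, then
\[
2^{\aleph_0}\geq\bfrak>\aleph_{\omega_\omega}.
\]
\end{mainthm}

Thus there must be at least $\aleph_\omega$ many cardinals below the continuum, where the earlier bound gave only countably many. The theorem is proved in ZFC, with no assumption on cardinal arithmetic. Along the way we obtain the following.
\begin{enumerate}
\item For regular $\sigma$, $\PH_{n+1}(\sigma^+)$ implies $\PH_n(\sigma)$.
\item $\PH_2(\omega_3)$ implies that there is an inner model with a proper class of strong cardinals. Its strength is the subject of \cite[Question 9.5]{BBMT}; the lower bound given there is a weakly compact cardinal.
\item $\PH_5(\aleph_{\delta+1})$ is false for every countably infinite, additively indecomposable $\delta$. This includes $\aleph_{\omega+1}$, and also $\aleph_{\omega^2+1}$, where strong compactness principles are consistent by work of Magidor and Shelah \cite{MS}.
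\item Partition hypotheses pass downward along Tukey reductions. This answers \cite[Question 9.11]{BBMT}.
\end{enumerate}
We do not know whether the bound in the Main Theorem is optimal. We do show that if there is no inner model with a strong cardinal, then $\PH_2$ already makes $\bfrak$ weakly inaccessible, as it is in the Hechler model.

Our guide is an analogy between $\PH_n(\lambda)$ and the existence of a countably complete uniform ultrafilter on $\lambda$. Lemma \ref{colors} adapts Ulam's argument \cite{Ulam} that such an ultrafilter is more complete than it is assumed to be. Our two descent theorems are counterparts of theorems of Kunen and Prikry \cite{KP} on descendingly incomplete ultrafilters. There are likewise intervals of cardinals that carry no highly saturated uniform ideals; see \cite{For} and \cite{EH}. All of those proofs consult one filter about infinitely many sets. A partition hypothesis only supplies a separate witness for each coloring, in a dimension fixed beforehand. The main difficulty is therefore to cross an infinite interval of cardinals with a single coloring of bounded dimension, and this is done in Theorem \ref{singular}. The one-dimensional hypothesis $\PH_1$ and its graph-theoretic relatives are studied in \cite{HSZ} and in recent work of Li \cite{Li}.

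\subsection*{Organization of this paper}
Section \ref{Sect:prelim} fixes notation and states the combinatorial theorems that we quote. Section \ref{Sect:transfer} gives three ways of deriving one partition hypothesis from another. Sections \ref{Sect:regular} and \ref{Sect:singular} contain the descent theorems for successors of regular and of singular cardinals, respectively; they can be read independently. Section \ref{Sect:continuum} combines them to prove the Main Theorem. We end with some questions.

\section{Notation and preliminaries}\label{Sect:prelim}

Regular cardinals are infinite, and $\theta$ always denotes an infinite cardinal. If $\kappa=\aleph_\alpha$, then $\kappa^{+\delta}$ denotes $\aleph_{\alpha+\delta}$. An ordinal $\delta>0$ is \emph{additively indecomposable} if it is closed under ordinal addition. We write $\Omega$ for the set of strictly increasing functions from $\omega$ to $\omega$, ordered by eventual dominance $\leq^*$.

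Let $\Pbb$ be a directed quasi-order. We write $\Pbb^{\leq r}$ for the set of nonempty tuples from $\Pbb$ of length at most $r$, and $\xbf\trleq\ybf$ if $\xbf$ is a subsequence of $\ybf$.

\begin{defn}[\cite{BBMT}]
A function $F:\Pbb^{\leq r}\to\Pbb$ is \emph{$r$-cofinal} if $x\leq F(x)$ for all $x\in\Pbb$, and $F(\xbf)\leq F(\ybf)$ whenever $\xbf\trleq\ybf$. The hypothesis $\PH_n(\Pbb,\theta)$ asserts that for every $c:\Pbb^{n+1}\to\theta$ there is an $(n+1)$-cofinal $F$ such that
\[
c(F(\xbf_1),\dots,F(\xbf_{n+1}))
\]
has the same value for all chains $\xbf_1\trleq\dots\trleq\xbf_{n+1}$ with $\xbf_k\in\Pbb^k$.
\end{defn}

We omit $\theta$ when $\theta=\omega$, and $\PH_n$ means $\PH_n(\Omega)$. Note that $\PH_{n+1}(\Pbb,\theta)$ implies $\PH_n(\Pbb,\theta)$. We write $\PH_{<\omega}(\Pbb,\theta)$ for the statement that $\PH_n(\Pbb,\theta)$ holds for every $n\in\omega$.

On a regular cardinal it is easier to work with finite sets than with tuples.

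\begin{defn}
Let $\lambda$ be regular and $1\leq r<\omega$. An \emph{$r$-frame} on $\lambda$ is a function $F$ from the nonempty subsets of $\lambda$ of size at most $r$ into $\lambda$ such that $\alpha\leq F(\{\alpha\})$ for all $\alpha$, and $F(s)\leq F(t)$ whenever $s\subseteq t$. A \emph{flag} is a sequence $\sbf=(s_1\subset\dots\subset s_r)$ of subsets of $\lambda$ with $|s_k|=k$. We put
\[
F^*(\sbf):=(F(s_1),\dots,F(s_r)).
\]
Given a function $c$ on $\lambda^r$, we call $F$ \emph{$c$-homogeneous} if $c\circ F^*$ is constant.
\end{defn}

\begin{lem}\label{frames}
For regular $\lambda$, $\PH_n(\lambda,\theta)$ holds if and only if every $c:\lambda^{n+1}\to\theta$ has a homogeneous $(n+1)$-frame.
\end{lem}

\begin{proof}
If $\lambda=\omega$, then the first coordinate projection refutes both statements, so let $\lambda$ be uncountable. An $(n+1)$-cofinal function, applied to increasing enumerations, is a frame. This gives the forward implication. Conversely, for a tuple $\xbf$ let
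\[
S(\xbf):=\{\omega\cdot\gamma+j\mid \gamma\text{ occurs in }\xbf\text{ more than }j\text{ times}\}.
\]
The size of $S(\xbf)$ is the length of $\xbf$, and $\xbf\trleq\ybf$ implies $S(\xbf)\subseteq S(\ybf)$. Hence if $F$ is a $c$-homogeneous frame, then $F\circ S$ witnesses $\PH_n(\lambda,\theta)$ for $c$.
\end{proof}

We use this lemma without further mention. Colorings need only be defined on weakly increasing tuples, and may take values in any set of size at most $\theta$. Every chain of sets in the domain of a frame extends to a flag. If $F$ is an $r$-frame, $D\subseteq\lambda$ has size less than $r$, and $\pi$ is the increasing enumeration of $\lambda\setminus D$, then
\[
F_D(s):=F(D\cup\pi[s])
\]
defines an $(r-|D|)$-frame.

We will quote the following three theorems.

\begin{thm}[Todorcevic \cite{To87}]\label{todorcevic}
If $\nu$ is regular, then there is a function $h:(\nu^+)^2\to\nu^+$ that maps $A^2$ onto $\nu^+$ for every unbounded $A\subseteq\nu^+$.
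\end{thm}

\begin{thm}[Shelah {\cite[Chapter II]{Sh}}]\label{scales}
If $\nu$ is singular, then there are an increasing sequence $(\nu_j\mid j<\cf\nu)$ of regular cardinals cofinal in $\nu$ and a sequence $(f_a\mid a<\nu^+)$ that is increasing and cofinal in $\prod_j\nu_j$ under eventual dominance.
\end{thm}

\begin{thm}[{\cite[\S 8]{BBMT}}]\label{square}
If $\lambda$ is regular and uncountable, then $\PH_1(\lambda)$ implies that $\square(\lambda)$ fails.
\end{thm}

\section{Transferring the Partition Hypothesis}\label{Sect:transfer}

We first show that dimension can be traded for colors.

\begin{lem}\label{colors}
For regular $\lambda$, $\PH_{<\omega}(\lambda,\theta)$ implies $\PH_{<\omega}(\lambda,\theta^+)$. Hence $\PH_{<\omega}(\lambda)$ implies $\PH_{<\omega}(\lambda,\aleph_k)$ for every $k\in\omega$.
\end{lem}

\begin{proof}
Fix $c:\lambda^r\to\theta^+$ and injections $e_\eta:\eta+1\to\theta$ for $\eta<\theta^+$. Given $\xbf\in\lambda^{3r}$, let
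\[
\xi=c(x_1,\dots,x_r)\qquad\text{and}\qquad\eta=c(x_{2r+1},\dots,x_{3r}).
\]
Color $\xbf$ by the truth value of $\xi\leq\eta$ together with $e_{\max(\xi,\eta)}(\min(\xi,\eta))$. Let $F$ be a homogeneous $3r$-frame.

Suppose that $\xi\leq\eta$ on all flags. Then $\xi$ is determined by $\eta$. Any two flags of length $r$ lie inside a common set of size $2r$, so they extend to flags of length $3r$ with the same last $r$ terms. The restriction of $F$ to sets of size at most $r$ is therefore $c$-homogeneous.

Otherwise $\eta$ is determined by $\xi$. Fix a set $D$ of size $2r$ and a flag of length $r$ inside $D$. This fixes $\xi$, and so $F_D$ is $c$-homogeneous.
\end{proof}

To move a partition hypothesis from $\lambda$ to $\rho$, it is enough to find a $\rho$-valued quantity that no homogeneous frame can keep bounded.

\begin{lem}\label{transfer}
Let $\lambda$ and $\rho$ be regular. Suppose that $c:\lambda^r\to\theta$ and $g:\lambda^r\to\rho$ are such that the range of $g\circ F^*$ is unbounded in $\rho$ for every $c$-homogeneous $r$-frame $F$. Then $\PH_{<\omega}(\lambda,\theta)$ implies $\PH_{<\omega}(\rho,\theta)$.
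\end{lem}

\begin{proof}
Fix $d:\rho^{n+1}\to\theta$. Put $m_0=0$ and $m_k=(k+1)(m_{k-1}+r)$ for $1\leq k\leq n$. For $\xbf\in\lambda^{m_n+r}$ and $k\leq n$, let $\xbf^{(k)}=(x_{m_k+1},\dots,x_{m_k+r})$. Let $F$ be homogeneous for the coloring
\[
\xbf\mapsto\Big(c(\xbf^{(0)}),\dots,c(\xbf^{(n)}),\ d\big(g(\xbf^{(0)}),\dots,g(\xbf^{(n)})\big)\Big).
\]
If $|D|=m_k$, then the restriction of $F_D$ to sets of size at most $r$ is $c$-homogeneous. Hence $g(F(t_1),\dots,F(t_r))$ is unbounded in $\rho$ as $t_1\subset\dots\subset t_r$ ranges over the chains of supersets of $D$ with $|t_j|=m_k+j$.

By recursion on $k\leq n$, we may therefore assign to each $s\in[\rho]^{k+1}$ a chain $C(s)=(t_1\subset\dots\subset t_r)$ with $|t_j|=m_k+j$ so that, writing $G(s):=g(F(t_1),\dots,F(t_r))$:
\begin{itemize}
\item $G(s)\geq\max s$;
\item if $k>0$ and $s'\in[s]^k$, then $t_1$ includes the last term of $C(s')$, and $G(s)\geq G(s')$.
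\end{itemize}
Indeed, the union of the last terms of the $k+1$ chains $C(s')$ fits inside a set $D$ of size $m_k$.

The function $G$ is an $(n+1)$-frame on $\rho$. For each flag $\sbf$ on $\rho$, the concatenation of $C(s_1),\dots,C(s_{n+1})$ extends to a flag on $\lambda$, and the last coordinate of the color of that flag is $d(G^*(\sbf))$. So $G$ is $d$-homogeneous.
\end{proof}

Recall that $\Pbb\leq_T\Qbb$ if there is a map $g:\Pbb\to\Qbb$ such that for each $q\in\Qbb$ the set $\{p\mid g(p)\leq q\}$ has an upper bound $f(q)$ in $\Pbb$. The case of the next proposition in which $f$ is monotone is proved in \cite[\S 8]{BBMT}.

\begin{prop}\label{tukey}
If $\Pbb\leq_T\Qbb$ are directed quasi-orders, then $\PH_n(\Qbb,\theta)$ implies $\PH_n(\Pbb,\theta)$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be as above, so that $g(p)\leq q$ implies $p\leq f(q)$. Given $c:\Pbb^{n+1}\to\theta$, color $(q_1,\dots,q_{n+1})$ by $c(f(q_1),\dots,f(q_{n+1}))$ together with the truth value of
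\begin{equation}\label{eq:increasing}
f(q_1)\leq\dots\leq f(q_{n+1}).
\end{equation}
Let $F$ witness $\PH_n(\Qbb,\theta)$ for this coloring. Choose any $x_1\in\Qbb$, and put $x_{k+1}=g(f(F(x_1,\dots,x_k)))$ for $1\leq k\leq n$. Since $x_{k+1}\leq F(x_1,\dots,x_{k+1})$, the elements $q_k=F(x_1,\dots,x_k)$ satisfy (\ref{eq:increasing}). By homogeneity, (\ref{eq:increasing}) holds along every chain. It follows that
\[
(p_1,\dots,p_k)\mapsto f(F(g(p_1),\dots,g(p_k)))
\]
is $(n+1)$-cofinal, and it witnesses $\PH_n(\Pbb,\theta)$ for $c$.
\end{proof}

\begin{cor}\label{bounding}
$\PH_n$ implies $\PH_n(\bfrak)$.
\end{cor}

\begin{proof}
A $\leq^*$-increasing unbounded sequence of length $\bfrak$ witnesses $\bfrak\leq_T\Omega$.
\end{proof}

\section{Successors of regular cardinals}\label{Sect:regular}

Passing from $\sigma^+$ to a regular $\sigma$ costs one dimension.

\begin{thm}\label{regular}
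If $\sigma$ is regular, then $\PH_{n+1}(\sigma^+,\theta)$ implies $\PH_n(\sigma,\theta)$.
\end{thm}

\begin{proof}
Let $\lambda=\sigma^+$. We begin with a standard subadditive function. Fix injections $e_y:y+1\to\sigma$ for $y<\lambda$, and for $x\leq y<\lambda$ put
\[
\tau(x,y):=\sup\{e_b(a)\mid a\leq b\leq y\text{ and }e_y(a),e_y(b)\leq e_y(x)\}.
\]
Since $\sigma$ is regular, $\tau(x,y)<\sigma$. By considering whichever of $e_y(a)$ and $e_y(b)$ is larger, we see that
\begin{equation}\label{eq:subadditive}
e_b(a)\leq\max(\tau(a,y),\tau(b,y))\qquad\text{whenever }a\leq b\leq y.
\end{equation}

Fix $d:\sigma^{n+1}\to\theta$. Color each weakly increasing $\xbf\in\lambda^{n+2}$ by
\[
d(\tau(x_1,x_2),\dots,\tau(x_1,x_{n+2}))
\]
together with the set of $k\in\{2,\dots,n+1\}$ for which $\tau(x_1,x_k)<\tau(x_1,x_{k+1})$. Let $F$ be a homogeneous $(n+2)$-frame. For $s$ in its domain and $\alpha\in s$, write
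\[
\tau_\alpha(s):=\tau(F(\{\alpha\}),F(s)).
\]

\begin{claim}\label{large}
If $Y\subseteq\lambda$ is unbounded and $\xi<\sigma$, then there are distinct $\alpha,\beta\in Y$ such that $\max(\tau_\alpha(s),\tau_\beta(s))>\xi$ for every $s$ in the domain of $F$ that contains both.
\end{claim}

\begin{proof}
The set $\{F(\{\alpha\})\mid\alpha\in Y\}$ is unbounded in $\lambda$, so it has an element $b=F(\{\beta\})$ with $\sigma$ many predecessors in the set. As $e_b$ is injective, one of these predecessors $a=F(\{\alpha\})$ satisfies $e_b(a)>\xi$. Apply (\ref{eq:subadditive}) with $y=F(s)$.
\end{proof}

\begin{claim}\label{monotone}
If $\alpha\in s\subsetneq t$ and $2\leq|s|<|t|\leq n+2$, then $\tau_\alpha(s)<\tau_\alpha(t)$.
\end{claim}

\begin{proof}
By homogeneity it suffices to find, for each $k\in\{2,\dots,n+1\}$, one instance of the inequality with $|s|=k$ and $|t|=k+1$. Fix $D\subseteq\lambda$ of size $k-1$. There are $\xi<\sigma$ and an unbounded $Y\subseteq\lambda\setminus D$ such that $\tau_\alpha(D\cup\{\alpha\})=\xi$ for all $\alpha\in Y$. By Claim \ref{large} there are distinct $\alpha,\beta\in Y$ with $\tau_\alpha(D\cup\{\alpha,\beta\})>\xi$.
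\end{proof}

\begin{claim}\label{vertex}
For some $\alpha<\lambda$ the set $\{\tau_\alpha(\{\alpha,\beta\})\mid\beta\neq\alpha\}$ is unbounded in $\sigma$.
\end{claim}

\begin{proof}
Otherwise a single $\xi<\sigma$ bounds this set for unboundedly many $\alpha$, contrary to Claim \ref{large}.
\end{proof}

Fix $\alpha$ as in Claim \ref{vertex}, and choose distinct ordinals $\beta_\xi\neq\alpha$ for $\xi<\sigma$ with $\tau_\alpha(\{\alpha,\beta_\xi\})\geq\xi$. For nonempty $s\subseteq\sigma$ of size at most $n+1$, let
\[
G(s):=\tau_\alpha(\{\alpha\}\cup\{\beta_\xi\mid\xi\in s\}).
\]
By Claim \ref{monotone}, $G$ is an $(n+1)$-frame on $\sigma$. It is $d$-homogeneous by the choice of $F$.
\end{proof}

Since $\PH_0(\omega)$ is false, induction on $n$ recovers the failure of $\PH_n(\omega_n)$, proved in \cite{BBMT} and again in \cite{LHZ}. Theorem \ref{regular} also produces failures of square at consecutive cardinals.

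\begin{cor}\label{strength}
Suppose that $\sigma$ is regular and $\PH_2(\sigma^+)$ holds. Then there is an inner model with a proper class of strong cardinals. If moreover $2^{\aleph_0}\leq\sigma$, then Projective Determinacy holds.
\end{cor}

\begin{proof}
Both $\PH_1(\sigma)$ and $\PH_1(\sigma^+)$ hold. Hence $\sigma\geq\aleph_2$, and by Theorem \ref{square} both $\square(\sigma)$ and $\square(\sigma^+)$ fail. In particular $\square_\sigma$ fails. Schimmerling \cite{Sch} proved that the failure of both $\square(\sigma)$ and $\square_\sigma$ at a regular $\sigma\geq\aleph_2$ yields an inner model with a proper class of strong cardinals, and yields Projective Determinacy if also $\sigma\geq2^{\aleph_0}$.
\end{proof}

\section{Successors of singular cardinals}\label{Sect:singular}

Throughout this section, $\kappa$ is an infinite cardinal, $\delta<\kappa^+$ is an infinite additively indecomposable ordinal, and
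\[
\mu:=\kappa^{+\delta},\qquad\lambda:=\mu^+.
\]
There are $|\delta|\leq\kappa$ many cardinals in the interval $(\kappa,\mu]$. Every limit cardinal in this interval has cofinality at most $|\delta|$, so the regular cardinals in it are successors. Our goal is the following.

\begin{thm}\label{singular}
There are $c:\lambda^6\to|\delta|$ and $g:\lambda^6\to\kappa^+$ such that the range of $g\circ F^*$ is unbounded in $\kappa^+$ for every $c$-homogeneous $6$-frame $F$. Consequently $\PH_{<\omega}(\lambda,|\delta|)$ implies $\PH_{<\omega}(\kappa^+,|\delta|)$.
\end{thm}

To see the idea, take $\kappa=\aleph_0$ and $\delta=\omega$, so that $\lambda=\aleph_{\omega+1}$. Each ordinal $y<\lambda$ is an increasing union of sets of size at most $\aleph_i$ $(i<\omega)$, and a coloring can record which of them first contains the lower terms of a flag. In a homogeneous frame there is thus a single $i$ such that each value $F(u)$ comes with a set of size $\aleph_i$ containing all the values $F(s)$ for $s\subseteq u$. We would like to shrink this set until it is countable. The argument of Section \ref{Sect:regular} would spend a dimension on each of $i$ steps, but $i$ is chosen after the dimension has been fixed.

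Instead we attach to each ordinal $x$ a sequence of coordinates $v_\rho(x)<\rho$, one for each cardinal $\rho$ with $\aleph_i<\rho<\aleph_\omega$, and we cover these. We write the covering set as an increasing union of smaller sets and note the first stage that contains \emph{all} the coordinates of $x$. Any one coordinate can be coded by a pair of higher coordinates belonging to other values of the frame. This will force the values $F(s)$, for $s\subseteq u$ of size $2$ or $3$, to appear at the same stage. We can then pass to that stage and repeat, with no loss of dimension.

\subsection*{Coding by pairs}

\begin{lem}\label{coding}
There is a family $\Hcal$ of at most $\kappa$ functions from $\lambda^2$ to $\lambda$ with the following property. If $\nu\in(\kappa,\mu]$ is a cardinal, $A\subseteq\nu^+$ is unbounded, and $\zeta<\nu$, then $\zeta=h(a,a')$ for some $h\in\Hcal$ and $a,a'\in A$.
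\end{lem}

\begin{proof}
By recursion on $\nu$ we construct a family $\Hcal_\nu$ of at most $\kappa$ functions on $(\nu^+)^2$ that works for $\nu$. We then extend these functions by zero and take the union of the families.

For regular $\nu$, Theorem \ref{todorcevic} provides a single function. For singular $\nu$, take $(\nu_j)$ and $(f_a)$ as in Theorem \ref{scales}, with $\nu_0>\kappa^+$. Then $\nu_j=\chi_j^+$ for some cardinal $\chi_j\in(\kappa,\nu)$. Let $\Hcal_\nu$ consist of the functions
\[
(a,a')\mapsto h(f_a(j),f_{a'}(j))\qquad(j<\cf\nu,\ h\in\Hcal_{\chi_j}).
\]
If $A\subseteq\nu^+$ is unbounded, then $\{f_a\mid a\in A\}$ is cofinal in $\prod_j\nu_j$ under eventual dominance. Hence $\{f_a(j)\mid a\in A\}$ is unbounded in $\nu_j$ for arbitrarily large $j$. Given $\zeta<\nu$, choose such a $j$ with $\zeta<\chi_j$ and apply the property of $\Hcal_{\chi_j}$.
\end{proof}

Fix $\Hcal$ as in the lemma. We call a subset of $\lambda$ \emph{closed} if it is closed under every function in $\Hcal$. The closure of a set $X$ has size at most $|X|+\kappa$.

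\subsection*{The coloring}

Fix an increasing sequence $(\mu_i\mid i<\cf\mu)$ of cardinals in $(\kappa,\mu)$ that is cofinal in $\mu$. We make the following choices and definitions.
\begin{itemize}
\item For $x<\lambda$, let $(A_i(x)\mid i<\cf\mu)$ be a $\subseteq$-increasing sequence of closed sets with $|A_i(x)|\leq\mu_i$ whose union includes $x+1$.
\item For each successor cardinal $\rho\in(\mu_i,\mu)$, let
\[
v^i_\rho(x):=\sup(A_i(x)\cap\rho).
\]
Since $\rho$ is regular, $v^i_\rho(x)<\rho$.
\item For $y<\lambda$, let $M_i(y)$ be a closed set of size exactly $\mu_i$ that contains $v^i_\rho(x)$ for all $x\in A_i(y)$ and all successor cardinals $\rho\in(\mu_i,\mu)$.
\item For each closed $N$ with $|N|>\kappa$, let $(N(\eta)\mid\eta<\cf|N|)$ be a $\subseteq$-increasing sequence of closed sets of size less than $|N|$ whose union is $N$.
\end{itemize}

Next we specify which coordinates are to be followed inside a closed set of a given size. Let $\nu\in(\kappa,\mu_i]$ be a cardinal, and write $\nu=\kappa^{+(\omega\cdot\xi+j)}$ with $j<\omega$. Put
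\[
W_i(\nu):=
\begin{cases}
\{\mu_i^{+(\omega\cdot\xi+l)}\mid 1\leq l<\omega\}&\text{if }\cf\nu>\omega,\\
\{\mu_i^{+(\omega\cdot\xi+1)}\}&\text{if }\cf\nu=\omega.
\end{cases}
\]

\begin{lem}\label{windows}
Each $W_i(\nu)$ is a countable set of successor cardinals in $(\mu_i,\mu)$. If $\kappa<\nu'<\nu\leq\mu_i$, then every element of $W_i(\nu')$ is less than some element of $W_i(\nu)$.
\end{lem}

\begin{proof}
Write $\mu_i=\kappa^{+\varepsilon}$. Then $\omega\cdot\xi\leq\varepsilon<\delta$, so $\varepsilon+\omega\cdot\xi+l<\delta$ by indecomposability. This proves the first assertion. For the second, write $\nu'=\kappa^{+(\omega\cdot\xi'+j')}$. We always have $\xi'\leq\xi$, which suffices if $\cf\nu>\omega$. If $\cf\nu=\omega$, then $j=0$ and so $\xi'<\xi$.
\end{proof}

Now let $\xbf=(x_1,\dots,x_6)\in\lambda^6$ be weakly increasing. We describe a finite construction, and $c(\xbf)$ will be the list of everything recorded during it.

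First record the least $i$ such that $x_a\in A_i(x_b)$ whenever $1\leq a\leq b\leq6$. Write $v_\rho$ for $v^i_\rho$, and let $N_0:=M_i(x_6)$. At stage $k$ we are given a closed set $N_k$. If $|N_k|\leq\kappa$, record that the construction \emph{halts}. Otherwise record $\nu_k:=|N_k|$, put $W_k:=W_i(\nu_k)$, and proceed as follows.
\begin{enumerate}[(A)]
\item If $v_\rho(x_a)\notin N_k$ for some $a\in\{2,3\}$ and $\rho\in W_k$, record the lexicographically least such pair $(a,\rho)$ and stop. In this case we say that the construction \emph{fails}.
\item If not, then for $a\in\{2,3\}$ let $\eta_a$ be the least $\eta$ such that
\[
\{v_\rho(x_a)\mid\rho\in W_k\}\subseteq N_k(\eta).
\]
This exists because $W_k$ is countable, and is a singleton when $\cf\nu_k=\omega$. Let
\[
N_{k+1}:=N_k(\max(\eta_2,\eta_3)).
\]
\begin{enumerate}[(B1)]
\item If $\cf\nu_k=\omega$, record the integer $\max(\eta_2,\eta_3)$.
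\item If $\cf\nu_k>\omega$, record whether $\eta_2=\eta_3$. If instead $\eta_b<\eta_a$, where $\{a,b\}=\{2,3\}$, record also $a$ and the least $\rho\in W_k$ with $v_\rho(x_a)\notin N_k(\eta_b)$.
\end{enumerate}
\end{enumerate}

The cardinals $\nu_k$ decrease, so the construction either halts or fails after finitely many stages. The ordinals $\eta_a$ themselves are not recorded in case (B2). Thus $c(\xbf)$ is a finite list drawn from a fixed set of size $|\delta|$, and $c$ has at most $|\delta|$ values. If the construction halts at stage $m$, let
\[
g(\xbf):=\sup(N_m\cap\kappa^+)<\kappa^+.
\]
If it fails, let $g(\xbf):=0$.

\subsection*{Homogeneous frames}

\begin{proof}[Proof of Theorem \ref{singular}]
The second assertion follows from the first by Lemma \ref{transfer}. Let $F$ be a $c$-homogeneous $6$-frame. The index $i$, the number of stages, the cardinals $\nu_k$, the sets $W_k$, and all other recorded data are the same for all the tuples $F^*(\sbf)$. Let $R$ be the set of successor cardinals in $(\mu_i,\mu)$. For $\rho\in R$ and $s\subseteq\lambda$ of size $2$ or $3$, write
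\[
w_\rho(s):=v^i_\rho(F(s)).
\]

\begin{claim}\label{unbounded}
If $\rho\in R$ and $\zeta<\rho$, then there is a flag $\sbf$ with $w_\rho(s_2)\geq\zeta$ and $w_\rho(s_3)\geq\zeta$.
\end{claim}

\begin{proof}
The set $\{F(\{\alpha\})\mid\alpha<\lambda\}$ is unbounded in $\mu^+$. By Lemma \ref{coding} there are $\alpha,\beta<\lambda$ and $h\in\Hcal$ with $\zeta=h(F(\{\alpha\}),F(\{\beta\}))$. Let $\sbf$ be a flag with $\alpha,\beta\in s_2$, and let $a\in\{2,3\}$. Each of $\{\alpha\}$ and $\{\beta\}$ is the first term of some flag passing through $s_a$. By the definition of $i$, both $F(\{\alpha\})$ and $F(\{\beta\})$ therefore lie in $A_i(F(s_a))$. This set is closed, so it contains $\zeta$.
\end{proof}

\begin{claim}\label{twins}
Let $a,b\in\{2,3\}$ and let $\rho<\rho'$ be in $R$. There are flags $\sbf$ and $\tbf$ with $s_6=t_6$ and a function $h\in\Hcal$ such that
\[
w_\rho(s_a)=w_\rho(t_a)=h\big(w_{\rho'}(s_b),w_{\rho'}(t_b)\big).
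\]
\end{claim}

\begin{proof}
For each $\zeta<\rho'$, use Claim \ref{unbounded} to choose a flag $\sbf^\zeta$ with $w_{\rho'}(s^\zeta_b)\geq\zeta$. Since $\rho'$ is regular and greater than $\rho$, there are $\gamma<\rho$ and an unbounded $Z\subseteq\rho'$ such that $w_\rho(s^\zeta_a)=\gamma$ for all $\zeta\in Z$. The set $\{w_{\rho'}(s^\zeta_b)\mid\zeta\in Z\}$ is unbounded in $\rho'$, and $\gamma$ is less than the cardinal predecessor of $\rho'$. By Lemma \ref{coding} there are $\zeta,\zeta'\in Z$ and $h\in\Hcal$ with
\[
\gamma=h\big(w_{\rho'}(s^\zeta_b),w_{\rho'}(s^{\zeta'}_b)\big).
\]
As $|s^\zeta_3\cup s^{\zeta'}_3|\leq6$, we may alter the last three terms of $\sbf^\zeta$ and $\sbf^{\zeta'}$ so that both flags end in the same set.
\end{proof}

Write $N_k[\sbf]$ for the set $N_k$ obtained from the tuple $F^*(\sbf)$.

\begin{claim}\label{common}
For every stage $k$ that the construction reaches:
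\begin{enumerate}[\upshape(i)]
\item $N_k[\sbf]$ depends only on $s_6$;
\item the construction does not fail at stage $k$.
\end{enumerate}
\end{claim}

\begin{proof}
We argue by induction on $k$. We have $N_0[\sbf]=M_i(F(s_6))$, and both $F(s_2)$ and $F(s_3)$ lie in $A_i(F(s_6))$. This gives (i) and (ii) for $k=0$.

Assume both statements for $k$, and assume that the construction does not halt at stage $k$. For $u\in[\lambda]^6$, let $N^u$ be the common value of $N_k[\sbf]$ over the flags ending in $u$. For $s\subseteq u$ of size $2$ or $3$, let $\eta(s,u)$ be the least $\eta$ such that
\[
\{w_\rho(s)\mid\rho\in W_k\}\subseteq N^u(\eta).
\]
The ordinals $\eta_2$ and $\eta_3$ computed from a flag $\sbf$ ending in $u$ are then $\eta(s_2,u)$ and $\eta(s_3,u)$.

We first prove (i) for $k+1$. If $\cf\nu_k=\omega$, it is immediate, since $\max(\eta_2,\eta_3)$ is recorded. Suppose that $\cf\nu_k>\omega$, and suppose toward a contradiction that the record says $\eta_2\neq\eta_3$. Then there are $\{a,b\}=\{2,3\}$ and $\rho\in W_k$ such that
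\begin{equation}\label{eq:missing}
w_\rho(s_a)\notin N^{s_6}(\eta(s_b,s_6))\qquad\text{for every flag }\sbf.
\end{equation}
The cardinal $\rho':=\rho^+$ also belongs to $W_k$. Take $\sbf$, $\tbf$, and $h$ as in Claim \ref{twins}, and let $u=s_6=t_6$. Let $\eta$ be the larger of $\eta(s_b,u)$ and $\eta(t_b,u)$. The closed set $N^u(\eta)$ contains $w_{\rho'}(s_b)$ and $w_{\rho'}(t_b)$, so it contains $w_\rho(s_a)=w_\rho(t_a)$. This contradicts (\ref{eq:missing}) for whichever of the two flags attains the value $\eta$.

Thus $\eta(s,u)=\eta(t,u)$ whenever $s\subset t\subset u$ have sizes $2$, $3$, and $6$. Two distinct pairs from $u$ that intersect lie in a common triple, and for any two disjoint pairs from $u$ there is a third that intersects both. So $\eta(s,u)$ depends only on $u$, and (i) follows.

Now suppose that the construction fails at stage $k+1$. Then there are $a\in\{2,3\}$ and $\rho\in W_{k+1}$ such that $w_\rho(s_a)\notin N_{k+1}[\sbf]$ for every flag $\sbf$. By Lemma \ref{windows} there is a $\rho'\in W_k$ greater than $\rho$. Take $\sbf$, $\tbf$, and $h$ as in Claim \ref{twins}, with $b=2$. By the definition of $N_{k+1}$,
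\[
w_{\rho'}(s_2)\in N_{k+1}[\sbf]\qquad\text{and}\qquad w_{\rho'}(t_2)\in N_{k+1}[\tbf].
\]
We have just shown that these two closed sets are equal. Hence $w_\rho(s_a)\in N_{k+1}[\sbf]$, a contradiction.
\end{proof}

The construction therefore halts at some stage $m$, and $m>0$ because $\mu_i>\kappa$. Let $\rho=\min W_{m-1}$. Then $w_\rho(s_2)\in N_m[\sbf]$ for every flag $\sbf$.

Let $\zeta<\kappa^+$. The cardinal predecessor of $\rho$ is at least $\mu_i\geq\kappa^+$. By Claim \ref{unbounded} and Lemma \ref{coding}, there are flags $\sbf$ and $\tbf$ and an $h\in\Hcal$ such that $\zeta=h(w_\rho(s_2),w_\rho(t_2))$. We may arrange that $s_6=t_6$. By Claim \ref{common}, the closed set $N_m[\sbf]=N_m[\tbf]$ then contains $\zeta$, and so $g(F^*(\sbf))\geq\zeta$.
\end{proof}

With $\kappa$ colors the same construction gives an outright contradiction.

\begin{cor}\label{five}
$\PH_5(\kappa^{+\delta+1},\kappa)$ is false. In particular, $\PH_5(\aleph_{\delta+1})$ is false for every countably infinite, additively indecomposable $\delta$.
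\end{cor}

\begin{proof}
Fix an injection $e_N:N\to\kappa$ for each closed $N$ of size at most $\kappa$. If the construction for $\xbf$ halts at stage $m$, append $e_{N_m}(v_\rho(x_2))$ to $c(\xbf)$, where $\rho=\min W_{m-1}$. Suppose that $F$ is homogeneous for this coloring. By Claim \ref{common}, $w_\rho(s_2)=w_\rho(t_2)$ whenever $s_6=t_6$. Any two pairs lie in a common set of size $6$, so $w_\rho$ is constant on pairs. This contradicts Claim \ref{unbounded}.
\end{proof}

\section{The size of the continuum}\label{Sect:continuum}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\PH_{<\omega}(\lambda)$ holds for some regular $\lambda<\aleph_{\omega_\omega}$, and take the least such $\lambda$. It is uncountable, since $\PH_0(\omega)$ is false. If $\beta<\omega_\omega$ is a nonzero limit ordinal, then $\cf\aleph_\beta\leq\beta<\aleph_\omega\leq\aleph_\beta$. Hence $\lambda=\aleph_{\alpha+1}$ for some $\alpha<\omega_\omega$. By Theorem \ref{regular} and the minimality of $\lambda$, the cardinal $\aleph_\alpha$ is singular. So $\alpha$ is a limit ordinal, and $|\alpha|=\aleph_k$ for some $k\in\omega$.

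Using Cantor normal form, write $\alpha=\alpha'+\delta$ with $\delta$ infinite and additively indecomposable. Let $\kappa=\aleph_{\alpha'+k}$. Since $k+\delta=\delta$, we have
\[
\lambda=\kappa^{+\delta+1}\qquad\text{and}\qquad|\delta|\leq\aleph_k\leq\kappa.
\]
Lemma \ref{colors} gives $\PH_{<\omega}(\lambda,|\delta|)$, and Theorem \ref{singular} then gives $\PH_{<\omega}(\kappa^+)$. As $\kappa^+<\lambda$, this contradicts the choice of $\lambda$.

If $\PH_n$ holds for all $n$, then $\PH_{<\omega}(\bfrak)$ holds by Corollary \ref{bounding}. The cardinal $\bfrak$ is regular and $\aleph_{\omega_\omega}$ is singular, so $\bfrak>\aleph_{\omega_\omega}$.
\end{proof}

The hypotheses $\PH_n$ $(n>0)$ are equiconsistent with a weakly compact cardinal \cite{BBMT}. Our last corollary shows that much more is needed to have them with an accessible value of $\bfrak$. Its proof uses the fact that if there is no inner model with a Woodin cardinal, then $\square_\mu$ holds for every singular $\mu$. This follows from weak covering for the core model \cite{MiSch,JS} and the construction of square sequences in it \cite{SZ}.

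\begin{cor}\label{inaccessible}
Suppose that there is no inner model with a strong cardinal. If $\PH_2$ holds, then $\bfrak$ and $\cf\dfrak$ are weakly inaccessible.
\end{cor}

\begin{proof}
Let $\lambda$ be either cardinal. It is regular and uncountable, and $\PH_2(\lambda)$ holds, by Corollary \ref{bounding} in the first case and by \cite[\S 8]{BBMT} in the second. By Corollary \ref{strength}, $\lambda$ is not the successor of a regular cardinal. Our assumption rules out an inner model with a Woodin cardinal. So if $\lambda=\mu^+$ with $\mu$ singular, then $\square_\mu$ holds, and hence so does $\square(\lambda)$. This contradicts Theorem \ref{square}.
\end{proof}

\section{Conclusion}

Theorems \ref{regular} and \ref{singular} apply to arbitrarily large cardinals. The bound $\aleph_{\omega_\omega}$ comes from Lemma \ref{colors}: Theorem \ref{singular} uses as many colors as there are cardinals to be crossed, and the lemma supplies any number of colors below $\aleph_\omega$. Ulam's theorem and Corollary \ref{inaccessible} suggest that more may be true.

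\begin{question}
Does $\PH_{<\omega}(\lambda)$, for regular $\lambda$, imply that there is a weakly inaccessible cardinal less than or equal to $\lambda$? In particular, is $\PH_{<\omega}(\aleph_{\omega_\omega+1})$ refutable in ZFC?
\end{question}

We have not tried to minimize the dimension in Corollary \ref{five}. Closely related one-dimensional problems at $\aleph_{\omega+1}$ are posed in \cite[Question 9.5]{Li}.

\begin{question}
What is the least $n$ for which ZFC refutes $\PH_n(\aleph_{\omega+1})$?
\end{question}

The Main Theorem uses the partition hypotheses in all dimensions at once, and it leaves room for each single hypothesis to hold with a small continuum.

\begin{question}
For fixed $n\geq2$, is $\PH_n$ consistent with $2^{\aleph_0}=\aleph_{n+1}$?
\end{question}

Finally, Corollary \ref{strength} and \cite{EH} place the strength of $\PH_2(\omega_3)$ between a proper class of strong cardinals and a huge cardinal. The upper bound is obtained by way of dense ideals.

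\begin{question}
Can $\PH_2(\omega_3)$ be forced from supercompact cardinals?
\end{question}

\end{document}
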